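# Temporal correlations and the noise boundary of the time-lagged correlation matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the eigenvalues of a correlation matrix between repeated trials can lie when the signals are correlated in time and with each other. The matrix may be asymmetric, the signals need not be Gaussian or stationary, and their length is unrestricted. Under moment bounds, and provided no single mode dominates, the answer depends on one stability parameter. Where it is below unity there are no eigenvalues, except with stretched-exponentially small probability, and the number of eigenvalues enclosed by a contour is given exactly. Eigenvalues do reach every regular point at which the parameter crosses unity, so the boundary is sharp. For a stationary Gaussian background this gives closed formulae for the noise boundary and the collective eigenvalues at each time lag.

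## I. Introduction

A common way to find collective behaviour in a complex system is to diagonalize a correlation matrix and look for eigenvalues that noise cannot explain. This requires knowing where noise can place an eigenvalue. In brain recordings the question is difficult, because the background activity has memory and is shared between distant areas.

Kwapień, Drożdż and Ioannides [1] studied matrices whose indices label the trials of an auditory experiment. Within one hemisphere they found a random-matrix bulk and a separated collective eigenvalue. The bulk violated the white-noise bounds, which they attributed to a reduced effective length of the series. Differencing the series improved the agreement but removed the collective state. They also introduced an asymmetric, time-lagged matrix between the hemispheres, for whose complex eigenvalues they had no noise boundary.

For symmetric covariance matrices built linearly from independent entries, Bai and Silverstein [2] proved the absence of stray eigenvalues and found exact counts. In the asymmetric case, limiting densities are known for several white-noise models [3–5]. Diagrammatic and related methods treat correlated models [6–8]. In particular, Goetschy and Skipetrov [7] obtained boundary equations from planar diagrams and a Gaussian ansatz. A limiting density, however, does not exclude individual eigenvalues outside its support.

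Outlier theorems exist for polynomials in deterministic matrices and matrices with independent entries [9]. Closest to our problem, Bao et al. [10] treat a low-rank signal in two mutually independent noise matrices whose entries are independent up to a finite-rank deformation. They leave general covariances open. Wormell [11] gives related probability bounds for eigenvalues of data-driven matrices.

Here we allow dependence both in time and between the hemispheres, and keep the normalization of each trial exactly. We prove exclusion, exact counting and sharpness of the boundary. To our knowledge these were not available for asymmetric matrices in this generality. The equations of Ref. [7] emerge as a special case, now with a proof.

Several ingredients are borrowed. The self-consistency condition is that of the coherent potential approximation [12]. Our determinant identity is an analogue of the Ihara–Bass formula, used together with high powers as in Ref. [13]. Gaussian fluctuations of the logarithm of the characteristic polynomial appear in Ref. [14]. The idea that trace fluctuations force eigenvalues out to an edge is due to Bordenave and Zhu [15], who applied it to a spectral radius. We localize it to a point of a boundary of arbitrary shape.

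## II. Signals and model

A trial $\xi$ is the record associated with one stimulus. We take a window of $T$ samples from the left hemisphere and a window delayed by $\tau$ from the right one. Removing the time averages and normalizing gives unit vectors $x(\xi),y(\xi)\in\mathbb R^T$. The matrix of Ref. [1] is

$$C_{\alpha\beta}=x(\xi_\alpha)^\top y(\xi_\beta),\qquad \alpha,\beta=1,\dots,N. \tag{1}$$

The one-hemisphere matrix is the case $y=x$.

The trials are independent, with a common law $\mu$. The quantities $T$, $\tau$ and $\mu$ may depend on $N$ in any way. We write $\langle\cdot\rangle$ for the average over $\mu$, and $\|\cdot\|_p$ for the $L^p$ norm with respect to $\mu$ or $\mu\times\mu$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$. The constants $K\ge1$ and $0<c\le1/4$ are fixed. The letter $L$ denotes constants independent of $N$, and $N$ is sufficiently large.

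The general results do not need the following condition, but the closed formulae do. Define

$$A=N\langle yx^\top\rangle,\qquad \Sigma_x=N\langle xx^\top\rangle,\qquad \Sigma_y=N\langle yy^\top\rangle . \tag{2}$$

Let $\hat x=\sqrt N\,\Sigma_x^{-1/2}x$ and $\hat y=\sqrt N\,\Sigma_y^{-1/2}y$, with inverses taken on the ranges. We say that *quadratic forms concentrate* if, for $v,v'\in\{\hat x,\hat y\}$ and every complex matrix $M$,

$$\big\|v^\top Mv'-\langle v^\top Mv'\rangle\big\|_p\le p^K\|M\|_{\rm HS},\qquad 2\le p\le N^c. \tag{3}$$

The basic example is a deterministic response of squared length $O(T)$, added to jointly stationary Gaussian noise with unit variance and bounded spectral densities, with $T\asymp N$.

To check (3) in this example, let $\tilde x$ be the time-centred window, scaled so that $\langle|\tilde x|^2\rangle=1$. Its covariance has norm $O(1/T)$ and trace bounded below, so a fixed fraction of its eigenvalues are of order $1/T$. Gaussian concentration and the negative moments of the $\chi^2$ law then give

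$$\big\||\tilde x|^{-1}-1\big\|_p\le Lp/\sqrt T,\qquad p=O(N^c).$$

The same holds for $\tilde y$. By Hölder's inequality, normalization changes $\Sigma_x$ and $\Sigma_y$, as quadratic forms, by factors $1+O(T^{-1/2})$. Before normalization, (3) follows from Gaussian hypercontractivity. The mean of the form is at most $\sqrt T\|M\|_{\rm HS}$, so normalization adds only $Lp^2\|M\|_{\rm HS}$.

## III. Correlation matrix analysis

Let $z\in\mathbb C$ and let $g(\xi)$ be a bounded complex function. Assuming the inverse exists, put

$$A_g=N\langle g\,yx^\top\rangle,\qquad H=(1-A_g)^{-1},$$

$$w(\xi,\xi')=\sqrt N\,g(\xi)\,x(\xi)^\top Hy(\xi'),\qquad \chi(\xi)=w(\xi,\xi)+\sqrt N\,[1-zg(\xi)]. \tag{4}$$

The equation $\chi=0$ is the self-consistency condition $1/g=z-x^\top Hy$. We need it only approximately. Call the pair $(z,g)$ *admissible* if

$$\|w\|_p,\ \|\chi\|_p\le p^K\quad(2\le p\le N^c),\qquad \|w\|\le N^{-c}, \tag{5}$$

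where $\|w\|$ is the norm of the integral operator on $L^2(\mu)$. The last inequality says that no single mode dominates.

Let $\mathcal S$ and $\mathcal J$ be the operators with kernels

$$\mathcal S(\xi,\xi')=|w(\xi,\xi')|^2,\qquad \mathcal J(\xi,\xi')=w(\xi,\xi')w(\xi',\xi). \tag{6}$$

The *stability parameter* $\kappa$ is the spectral radius of $\mathcal S$. We consider families $(z(u),g_u)$ that are analytic in a complex parameter $u$, with $g_u$ locally bounded uniformly in $\xi$.

**Result 1 (exclusion and counting).** *There is $b>0$, depending only on $K$ and $c$, with the following property. Suppose the family is admissible and $\kappa\le1-N^{-b}$ on an open set $U$ of area at most $N^Kr^2$. Let $U_r$ be the set of points at distance at least $r$ from the complement of $U$. With probability at least $1-\exp(-N^b)$, the matrix $\mathbf C$ has no eigenvalue in $z(U_r)$, and the functions*

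$$\det(z(u)-\mathbf C)\qquad\text{and}\qquad \det(1-A_{g_u})\prod_\alpha g_u(\xi_\alpha)^{-1} \tag{7}$$

*have the same winding number along every closed curve in $U_r$.*

**Result 2 (sharpness).** *Suppose that on $|u|<1$ the family is admissible, $z$ is one-to-one, $|\partial_u\ln g_u|\le K$ and $\|\mathcal J\|\le1-c$. Suppose also that $\kappa$ crosses unity transversally:*

$$|\kappa(u)-1+a_0\,{\rm Re}\,u|\le K|u|^2+N^{-c},\qquad c\le a_0\le K. \tag{8}$$

*Then, for every fixed $r\in(0,1)$, the probability that $\mathbf C$ has an eigenvalue in $z(\{|u|<r\})$ tends to one.*

When quadratic forms concentrate, $g$ can be taken constant. Define

$$R(u)=\Sigma_x^{1/2}(u-A)^{-1}\Sigma_y^{1/2},$$

$$z(u)=u+\frac uN\,{\rm tr}\,A(u-A)^{-1},\qquad \kappa_0(u)=\frac1N\|R(u)\|_{\rm HS}^2 . \tag{9}$$

**Result 3 (explicit form).** *Assume (3), and restrict $u\ne0$ to the set where $\kappa_0\le K$ and $\|R\|\le N^{1/2-c}$. Then $(z(u),1/u)$ is admissible, with new constants, and*

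$$\kappa=\kappa_0+O(N^{-c}),\qquad \|\mathcal J\|=|1-z'(u)|+O(N^{-c}). \tag{10}$$

*Consequently:*

*(i) Result 1 applies where $\kappa_0\le1-2N^{-b}$. If a curve $\Gamma\subset U_r$ and its image are simple and positively oriented, the number of eigenvalues of $\mathbf C$ inside $z(\Gamma)$ equals that of $A$ inside $\Gamma$, plus $N-T$ if $\Gamma$ encloses zero.*

*(ii) Suppose $\kappa_0(u_0)=1$ and $|\nabla\kappa_0(u_0)|\ge c$. Suppose a disc of fixed radius about $u_0$ lies in the above set, with $|u|\ge c$ and $|1-z'|\le1-c$ on it. Then the distance from $z(u_0)$ to the spectrum of $\mathbf C$ tends to zero in probability.*

The last condition in (5) cannot be omitted. If both hemispheres carry one waveform with independent random signs, then $\kappa=N/|z|^2$. The nonzero eigenvalue of $\mathbf C$ is a sum of $N$ signs, and it exceeds $2\sqrt N$ with non-vanishing probability.

### A determinant identity

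Form the disjoint union of the labels $\{1,\dots,N\}$ and the space of all possible trials. Give it the signed measure $\sigma$ that equals counting measure on the labels and $-N\mu$ on the trials. Extend $w$ to this space by reading the label $\alpha$ as $\xi_\alpha$, with one exception: the value at $(\alpha,\alpha)$ is $\chi(\xi_\alpha)$. On $L^2(|\sigma|)$ define the finite-rank operator

$$B\varphi=N^{-1/2}\int w(\cdot,\eta)\,\varphi(\eta)\,\sigma(d\eta).$$

Let $X$ and $Y$ have rows $x(\xi_\alpha)^\top$ and $y(\xi_\alpha)^\top$, and let $G={\rm diag}\,g(\xi_\alpha)$. Put $\mathsf Xv=g\,x^\top v$ and $\mathsf Y\varphi=N\langle y\varphi\rangle$, so that $\mathsf{YX}=A_g$. Then

$$1-B=\begin{pmatrix}G(z-XHY^\top)&GXH\mathsf Y\\-\mathsf XHY^\top&1+\mathsf XH\mathsf Y\end{pmatrix}.$$

Since $1+HA_g=H$, the lower right block has determinant $\det H$, and $\mathsf Y(1+\mathsf XH\mathsf Y)^{-1}\mathsf X=A_gH^{-1}$. The Schur complement is therefore $G[z-XH(1-A_g)Y^\top]=G(z-\mathbf C)$. This proves the exact identity

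$$\det(z-\mathbf C)\prod_\alpha g(\xi_\alpha)=\det(1-A_g)\,\det(1-B). \tag{11}$$

It remains to control the powers of $B$.

### Averaging over trials

Both ${\rm tr}\,B^m$, for $m\ge2$, and $\|B^m\|_{\rm HS}^2$ are integrals of a product of kernels arranged in a ring. Consider $k$ rings with $n\le N^{c/2}$ integration variables in total, which we call *positions*. Each factor $w$ or $\bar w$ is an edge, oriented from its first argument to its second.

Mark one position on each trace ring. On a Hilbert–Schmidt ring, mark the two arguments of the kernel of $B^m$. Every unmarked position then has one incoming and one outgoing edge.

Suppose first that all positions are integrated against $\sigma$. Positions with the same label form a block of a partition $\pi$. Positions integrated against $-N\mu$ form singletons. Merging each block to a vertex gives a multigraph, whose loops carry $\chi$ or $\bar\chi$. Let $t(\pi)$ be the integral of the product of its edges, with an independent trial at each vertex.

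If $\pi$ has $s$ singletons and $a$ larger blocks, it contributes $N^{-n/2}W_{a,s}\,t(\pi)$ to the expectation. In terms of falling factorials,

$$W_{a,s}=\sum_j\binom sj(-N)^{s-j}(N)_{a+j}=(N)_a\,\partial_\theta^s\big[(1+\theta)^{N-a}e^{-N\theta}\big]_{\theta=0}. \tag{12}$$

Apply Cauchy's estimate on $|\theta|=N^{-1/2}$, using $|1+\theta|\le\exp({\rm Re}\,\theta+|\theta|^2/2)$. This gives

$$N^{-n/2}|W_{a,s}|\le5\,s!\,N^{-h/2},\qquad h=n-2a-s . \tag{13}$$

Here $h$ counts the positions in excess of two per block. Call an edge *simple* if it is not a loop and has no parallel edge in either direction. Let $\ell$ be the number of simple edges, and call $d=h+\ell$ the *defect*. We claim that if $\kappa\le1-\epsilon$, then

$$\sum_{\pi\text{ of defect }d}s!\,N^{-h/2}|t(\pi)|\le(n/\epsilon)^{L(d+k)}\,N^{-cd/25}\,(1-\epsilon/2)^{n/2}, \tag{14}$$

with $L$ depending only on $K$ and $c$. The proof has four steps.

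*Step 1: shape of the graph.* Call a vertex *heavy* if its degree is at least six. The heavy vertices have total degree at most $6h$. Call a vertex *plain* if it is unmarked, has degree four, and is joined by double edges to two distinct neighbours.

Vertices that are heavy, marked, or incident to a simple edge have total degree at most $6h+8\ell+8k$. Any other non-plain vertex has degree at most four and exactly one neighbour. Following plain vertices from it leads to one of the vertices just counted, because every component contains a mark. Different such paths arrive along different edges.

Hence the non-plain vertices have total degree at most $24(d+k)$. The plain vertices form chains of double edges between them. In particular, $s!\le n^{L(d+k)}$.

*Step 2: number of partitions.* Specify the non-plain positions, their blocks, and the two pairs of edges at the ends of each chain. There are at most $n^{L(d+k)}$ choices, and they determine $\pi$.

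Indeed, follow the two edges at one end of a chain along their rings. At each step the two positions reached form a block, unless they coincide. In that case the ring turns back, and the other position of the block has both its edges on the far side. A chain has at most one such turning vertex, since two would enclose a ring with no mark. The rest of the chain is therefore recovered from its other end.

*Step 3: weight of a chain.* At a plain vertex two edges enter and two leave. So along a chain either all edges point the same way, or every pair is antiparallel. In modulus, the chain is bounded by a power of $\mathcal S$ or of the symmetric kernel $\mathcal J_+(\xi,\xi')=|\mathcal J(\xi,\xi')|$.

By (5), $\|\mathcal S\|_{\rm HS}\le L$. The eigenvalues $\zeta_i$ of $\mathcal S$ therefore satisfy $\sum|\zeta_i|^2\le L$. The Cauchy–Schwarz inequality gives

$${\rm tr}\,\mathcal J_+^{\,j}\le{\rm tr}\,\mathcal S^j\le L\kappa^{j-2}\quad(j\ge2),\qquad\text{hence}\quad\|\mathcal J_+\|\le\kappa. \tag{15}$$

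For $\mathcal S$ itself we use Carleman's inequality for Hilbert–Schmidt operators [16]:

$$\|(1-\theta\mathcal S)^{-1}\|\,\prod_i\big|(1-\theta\zeta_i)e^{\theta\zeta_i}\big|\le\exp\!\big[\tfrac12\big(1+|\theta|^2\|\mathcal S\|_{\rm HS}^2\big)\big].$$

On the circle $|\theta|=(1-\epsilon/2)^{-1}$ we have $|\theta\zeta_i|\le1-\epsilon/2$. The $i$-th factor is then at least $(\epsilon/2)^{L|\zeta_i|^2}$. Cauchy's formula yields

$$\|\mathcal S^j\|\le(2/\epsilon)^L(1-\epsilon/2)^j. \tag{16}$$

*Step 4: simple edges.* At least $\ell-6h$ simple edges touch no heavy vertex. Choose greedily at least $(\ell-6h)/25$ of them so that endpoints of different chosen edges are distinct and non-adjacent. This is possible because each choice excludes at most 24 others.

Integrate over the two endpoints of each chosen edge, with all other variables fixed. Each integral is a bilinear form in the operator $w$, and so gains a factor $N^{-c}$. By Hölder's inequality, each other edge at these endpoints is replaced by $\|\chi\|_6$ if it is a loop, and otherwise by

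$$\psi(\xi)=\|w(\xi,\cdot)\|_6+\|w(\cdot,\xi)\|_6$$

evaluated at its other end.

Now take absolute values and integrate over the plain vertices that are not adjacent to a removed vertex. A chain of $j\ge2$ double edges gives at most $\psi(\xi)^2\psi(\xi')^2$ times $\|\mathcal S^{j-2}\|$ or $\|\mathcal J_+^{\,j-2}\|$. By Step 1, the exponents $j-2$ sum to at least $n/2-L(d+k)$.

There remain at most $L\min(n,d+k)$ factors $w$, $\chi$ or $\psi$. Since $\|\psi\|_p\le2\|w\|_p$ for $p\ge6$, Hölder's inequality and (5) bound their integral by $n^{L(d+k)}$. Finally,

$$N^{-h/2}N^{-c(\ell-6h)/25}\le N^{-cd/25}.$$

Combining these bounds with (15), (16) and Step 2 proves (14).

### Exclusion and counting

In $\|B^m\|_{\rm HS}^2$ the two marked positions are integrated against $|\sigma|=\sigma+2N\mu$. This multiplies the bound (13) by at most $(1+2\sqrt N)^2$. Summing (14) over $d$, with $n=2m$, we obtain for a sufficiently small $b>0$

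$$\mathbb E\|B^m\|_{\rm HS}^2\le N^2e^{-\epsilon m/2}\qquad\text{whenever } m/\epsilon\le N^{5b}. \tag{17}$$

Take $\epsilon=N^{-b}$ and $m=\lceil N^{3b}\rceil$. The function $\|B(u)^m\|_{\rm HS}^2$ is subharmonic. Its supremum on $U_r$ is therefore at most its integral over $U$ divided by $\pi r^2$. By Markov's inequality, this supremum is below one with probability at least $1-\exp(-N^b)$.

On that event $B(u)$ has spectral radius below one throughout $U_r$. Thus $\det(1-B)$ does not vanish and has the single-valued logarithm

$$\Phi(u)=-\sum_{m\ge1}\frac{{\rm tr}\,B(u)^m}{m}.$$

Result 1 follows from (11). ∎

### Sharpness of the boundary

We show that the fluctuations of $\Phi$ diverge as $\kappa\to1$, and that this is incompatible with a neighbourhood free of eigenvalues. Put

$$\delta=e^{-\sqrt{\ln N}},\qquad \epsilon=c\delta/8,\qquad m_*=\lceil\epsilon^{-2}\rceil,\qquad \Lambda=\ln\frac2{1-\kappa}.$$

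Let $\Phi_*$ be the series for $\Phi$ truncated at $m_*$. Assume $\kappa\le1-\epsilon$ and $\|\mathcal J\|\le1-c$. We first prove two facts.

(a) The variance of $\Phi_*$ is at most $L\Lambda$.

(b) If $\Lambda\to\infty$, then after deterministic centring every subsequential limit of $\Phi_*/\sqrt\Lambda$ is a non-constant Gaussian variable in the plane.

The terms with $m\le4$ have bounded variance. For $m=1$ the random part is $N^{-1/2}\sum_\alpha\chi(\xi_\alpha)$. For $m=2,3,4$ the bound follows from (13) and Hölder's inequality. We discard these terms and expand a mixed moment of fixed order $k$ of the remaining sum and its conjugate.

Since $m_*/\epsilon=N^{o(1)}$, Eq. (14) shows that partitions of positive defect contribute at most a negative power of $N$. At zero defect, $s\le Lk$. By (12), the coefficient $N^{-n/2}W_{a,s}$ then equals $\partial_\theta^se^{-\theta^2/2}|_{\theta=0}$, again up to a negative power of $N$.

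Every component at zero defect is a doubled cycle or a doubled path, possibly with loops at the ends of the path. There are three possibilities.

1. Two rings of equal length $m$ cover a cycle, in one of $m$ rotations and two orientations. These are Wick contractions.
2. One ring goes twice round a cycle. This contributes a deterministic shift.
3. Every ring in the component runs between turning vertices or path ends, and returns the same way.

In the third case a ring of length $m$ contributes the kernel $\mathcal J^j$ or its conjugate, with $j\ge(m-2)/2$. Since $\|\mathcal J\|_{\rm HS}\le L$ and $\|\mathcal J\|\le1-c$, each such ring costs at most $L(1-c)^{m/2}$. By Step 2, the number of configurations is polynomial in the total length of these rings. Their sum over all lengths is thus bounded by a constant depending on $k$. All singletons belong to these rings, so this sum factors from the first two kinds of contribution.

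By (15), the contractions and the shift are $O(\Lambda)$. The contraction of the sum with its conjugate is

$$V=\sum_{m=5}^{m_*}\frac{{\rm tr}\,\mathcal S^m+{\rm tr}\,\tilde{\mathcal S}^m}{m},\qquad \tilde{\mathcal S}(\xi,\xi')=w(\xi,\xi')\overline{w(\xi',\xi)}.$$

Extending this sum to all $m\ge2$ changes it by $O(1)$. Each eigenvalue $\zeta$ of either operator then contributes $-\ln|1-\zeta|-{\rm Re}\,\zeta\ge-|\zeta|^2/2$. By the Krein–Rutman theorem, $\kappa$ is itself an eigenvalue of $\mathcal S$ when $\kappa>0$. Hence $V\ge\Lambda-L$.

After the shift is subtracted, the second moment gives (a). After division by $\Lambda^{k/2}$, only complete Wick pairings survive, and the method of moments gives (b).

We now prove Result 2. Fix $\rho=\min\{r/6,\,c/(2K)\}$. At a point of the disc $|u-\rho|<\rho$ at distance $t$ from its rim, ${\rm Re}\,u\ge|u|^2/(2\rho)+t/2$. Therefore (8) gives

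$$1-\kappa(u)\ge ct/2-N^{-c}. \tag{18}$$

By (17) and subharmonicity, with probability tending to one, $\|B^m\|_{\rm HS}\le e^{-\epsilon m/8}$ for all $m\in[m_*/3,m_*]$ and all $|u-\rho|\le\rho-\delta$. Every larger $m$ is a sum of at least two such integers, so $|{\rm tr}\,B^m|\le e^{-\epsilon m/8}$ for $m>m_*$. It follows that $\Phi=\Phi_*+o(1)$ uniformly on that disc.

Take two independent copies of the experiment, and let $F$ be the difference of their functions $\Phi$. By (a) and (18), with probability tending to one, the integral of $|F|^2$ over $|u-\rho|\le\rho(1-1/\ln N)$ is at most $\ln N$. Cauchy's estimate then gives

$$|F'(u)|\le\ln^3N\qquad\text{for } |u-\rho|\le\rho(1-2/\ln N). \tag{19}$$

Let $\mathcal E$ be the event that neither copy has an eigenvalue in $z(\{|u|<r\})$. By (11), $F'$ is the difference between the two copies of

$$\sum_i\frac{z'(u)}{z(u)-\lambda_i}+\sum_\alpha\partial_u\ln g_u(\xi_\alpha),$$

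where the $\lambda_i$ are the eigenvalues of $\mathbf C$. On $\mathcal E$ this expression is analytic in $|u|<r$. Koebe's quarter theorem bounds each term of the first sum by $8/r$ on $|u|\le r/2$. Thus $|F'|\le LN$ on $|u-\rho|\le2\rho$.

Apply Hadamard's three-circle theorem to this bound and (19). At radius $\rho$ the outer bound enters with exponent $O(1/\ln N)$. Hence $|F'|\le L\ln^3N$ on $|u-\rho|\le\rho$. On $\mathcal E$, apart from an event of vanishing probability, we conclude that

$$F(\delta)=F(\ln^{-4}N)+o(1). \tag{20}$$

By (a), the right side is $O(\sqrt{\ln\ln N})$ in probability. At $u=\delta$, Eq. (8) gives $\Lambda\sim\sqrt{\ln N}$. By (b), every limit of $F(\delta)/(\ln N)^{1/4}$ has no atom at zero. So (20) holds only with vanishing probability, and $\mathbb P(\mathcal E)\to0$. Since $\mathbb P(\mathcal E)$ is the square of the probability for one copy, Result 2 follows. ∎

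### The explicit form

For $g=1/u$ and $z$ given by (9), the definitions (4) become

$$w=N^{-1/2}\hat x(\xi)^\top R\,\hat y(\xi'),\qquad \chi=N^{-1/2}\big[\hat x^\top R\hat y-\langle\hat x^\top R\hat y\rangle\big].$$

Hence $\|w\|=\|R\|/\sqrt N$ and $\|w\|_2^2=\kappa_0$, while (3) bounds the moments of $\chi$. For rank-one $M$, condition (3) shows that the $L^p$ norm of any linear form in $\hat x$ or $\hat y$ is at most $Lp^K$ times its $L^2$ norm. Applying this in each variable, with Minkowski's inequality, gives $\|w\|_p\le Lp^{2K}\sqrt{\kappa_0}$. The pair is therefore admissible.

On test functions $\varphi,\varphi'$, the bilinear forms of $\mathcal S$ and $\mathcal J$ are

$$\frac1N{\rm tr}\big[\langle\varphi\,\hat x\hat x^\top\rangle R\,\langle\varphi'\hat y\hat y^\top\rangle R^\dagger\big],\qquad \frac1N{\rm tr}\big[\langle\varphi\,\hat y\hat x^\top\rangle R\,\langle\varphi'\hat y\hat x^\top\rangle R\big].$$

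If $\langle\varphi\rangle=0$, then (3) and duality give $\|\langle\varphi\,vv'^\top\rangle\|_{\rm HS}\le2^K\|\varphi\|_2$. Also $\|\langle vv'^\top\rangle\|\le1$. Each operator therefore differs from its mean value times the projection on constants by at most $L\|R\|\|R\|_{\rm HS}/N=O(N^{-c})$ in norm. The two mean values are $\kappa_0$ and $N^{-1}{\rm tr}\,A^2(u-A)^{-2}=1-z'(u)$. This proves (10).

The second function in (7) is now $u^{N-T}\det(u-A)$, so (i) follows from the argument principle. In (ii), ${\rm Re}\,z'>0$ makes $z$ one-to-one on the disc. Cauchy's estimates for $R/\sqrt N$ bound the first and second derivatives of $\kappa_0$ on a smaller disc. An affine change of $u$ then gives (8), and Result 2 applies. ∎

### Stationary background

Return to the Gaussian example of Sec. II, with $T/N\to Q\in(0,\infty)$ and $\tau$ fixed. Let the noises $\nu_L,\nu_R$ have continuous power spectra $f_L,f_R$ and a continuous cross-spectrum $f_\times$. Writing $\int$ for the average over $\omega\in[-\pi,\pi]$, our conventions are

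$$\langle\nu_R(t+j)\nu_L(t)\rangle=\int e^{ij\omega}f_\times,\qquad \gamma(\omega)=e^{i\tau\omega}f_\times(\omega)/Q .$$

Consider first the background alone. Let $\mathsf T[f]$ be the Toeplitz matrix with symbol $f$, and let $\Pi$ be the projection that removes time averages. By the estimates of Sec. II, the matrices (2) equal $\Pi\mathsf T[\gamma]\Pi$, $\Pi\mathsf T[f_L/Q]\Pi$ and $\Pi\mathsf T[f_R/Q]\Pi$, up to $o(1)$ in norm.

The finite-section theorem [17] states that $\|\mathsf T[f]^{-1}\|$ stays bounded for large $T$ if $f$ is continuous, has no zeros and has winding number zero. Approximation by trigonometric polynomials shows that $\Pi$ asymptotically commutes with $\mathsf T[f]$, and that $\|\mathsf T[f]\mathsf T[\tilde f]-\mathsf T[f\tilde f]\|_{\rm HS}^2=o(T)$.

Let $\mathcal U$ be the set of $u\ne0$ that lie off the curve $\gamma$ and about which it has winding number zero. Locally uniformly on $\mathcal U$, the norm $\|R\|$ is bounded and (9) converges to

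$$z(u)=u+Qu\int\frac{\gamma}{u-\gamma},\qquad \kappa_0(u)=\frac1Q\int\frac{f_Lf_R}{|u-\gamma|^2}. \tag{21}$$

By Result 3, the image of every compact subset of $\{u\in\mathcal U:\kappa_0<1\}$ is asymptotically free of eigenvalues. So is a neighbourhood of infinity: apply (i) on the annulus $L<|u|<N^2$ and use $|\lambda_i|\le N$.

For one hemisphere, $\gamma=f_L/Q$, and $z'=1-\kappa_0$ for real $u$. This is the familiar criterion of the symmetric theory [2]. White noise gives the edges $(1\pm Q^{-1/2})^2$. If the spectrum is confined to a fraction $\phi$ of all frequencies, Jensen's inequality places the upper edge at or above $[1+(\phi Q)^{-1/2}]^2$. Treating the filter of Ref. [1] as ideal gives $\phi\simeq0.19$ and $Q=250/120$. The asymptotic formula then puts the edge at 6.7 or more, compared with the white-noise value 2.866.

For two hemispheres,

$$|1-z'|\le\frac1Q\int\frac{|f_\times|^2}{|u-\gamma|^2}\le\kappa_0 .$$

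The second inequality is strict unless $|f_\times|^2=f_Lf_R$ at all frequencies. Apart from this perfectly coherent case, eigenvalues therefore reach the image of every point of $\mathcal U$ at which $\kappa_0=1$ and $\nabla\kappa_0\ne0$.

Now add an evoked response whose time-centred windows $s_L,s_R$ have bounded length. This adds $s_Rs_L^\top/Q$ to $A$, up to $o(1)$. Suppose that

$$1-Q^{-1}s_L^\top(u-\mathsf T[\gamma])^{-1}s_R\longrightarrow\Delta(u) \tag{22}$$

locally uniformly on $\mathcal U$. Where $\Delta\ne0$, the resolvent stays bounded and (21) is unchanged. Apply (i) to a small circle about an isolated zero $u_*$ of $\Delta$ with $\kappa_0(u_*)<1$. The number of eigenvalues of $\mathbf C$ converging to $z(u_*)$ is exactly the multiplicity of that zero. These are the collective eigenvalues, and $z(u_*)-u_*$ is the bias caused by the background.

Two cases can be read off at once.

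For independent backgrounds, $\gamma=0$ and $z=u$. The spectral radius of the noise converges to $Q_{\rm eff}^{-1/2}$, where

$$Q_{\rm eff}=Q\Big/\!\int f_Lf_R \tag{23}$$

corresponds to Bartlett's effective sample size [18]. A real, unbiased collective eigenvalue appears at $\lim s_L^\top s_R/Q$ precisely when this number exceeds the radius in modulus.

For white backgrounds with correlation coefficient $q\in(0,1)$ at delay $\tau_0$, the boundary at $\tau=\tau_0$ is an ellipse, in agreement with Ref. [4]. Its centre is $q(1+1/Q)$ and its semi-axes are $(1\pm q^2)/\sqrt Q$. At every other lag the outer boundary is a circle of radius $\sqrt{1/Q+q^2/Q^2}$. The largest eigenvalue modulus thus peaks at $\tau_0$ even without an evoked response.

## IV. Conclusions

The noise boundary of the trial correlation matrix is the curve on which the stability parameter $\kappa$ equals one. Under condition (5), the side $\kappa<1$ contains no eigenvalues, and contours in it enclose exactly the predicted number. The regular points of the curve are reached. These statements allow non-Gaussian and non-stationary signals, any window length, and dependence between the hemispheres.

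The memory of the signals therefore need not be removed before collectivity is assessed. The effective length suggested in Ref. [1] describes the cross-hemisphere boundary exactly when the backgrounds are independent. In general it must be replaced by Eq. (9) or (21), which also give the bias of the collective eigenvalues.

We have assumed independent trials and have not optimized the constants. The density and spacing of eigenvalues inside the boundary are not treated here.

## References

[1] J. Kwapień, S. Drożdż and A. A. Ioannides, arXiv:cond-mat/0002175.

[2] Z. D. Bai and J. W. Silverstein, Ann. Probab. **26**, 316 (1998); **27**, 1536 (1999).

[3] E. Kanzieper and N. Singh, arXiv:1006.3096.

[4] G. Akemann, S.-S. Byun and N.-G. Kang, arXiv:2004.07626.

[5] A. Bose and W. Hachem, J. Multivariate Anal. **178**, 104623 (2020).

[6] Vinayak and L. Benet, arXiv:1403.7250.

[7] A. Goetschy and S. E. Skipetrov, arXiv:1102.1850.

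[8] J. W. Baron, P. Valigi and T. Rogers, arXiv:2612.27209.

[9] S. Belinschi, C. Bordenave, M. Capitaine and G. Cébron, arXiv:1906.10674.

[10] Z. Bao, K. M. Cheong, J. Lee and Y. Li, arXiv:2504.19450.

[11] C. Wormell, arXiv:2605.15234.

[12] P. Soven, Phys. Rev. **156**, 809 (1967).

[13] F. Benaych-Georges, C. Bordenave and A. Knowles, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2141 (2020).

[14] C. Bordenave, D. Chafaï and D. García-Zelada, arXiv:2012.05602.

[15] C. Bordenave and Y. Zhu, arXiv:2611.07104.

[16] N. Dunford and J. T. Schwartz, *Linear Operators, Part II* (Interscience, 1963), Sec. XI.6.

[17] A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices* (Springer, 1999), Chap. 2.

[18] M. S. Bartlett, J. R. Stat. Soc. **98**, 536 (1935).
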